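\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\numberwithin{equation}{section}

\title[Airy asymptotics for difference equations]
{Airy asymptotics for difference equations in the complex plane:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ be analytic, and let $z_0$ be a point where $v=\pm2$ and
$v'\ne0$. Fedotov and Klopp proved that, in a fixed neighborhood of
$z_0$, the equation $\psi(z+h)+\psi(z-h)+v(z)\psi(z)=0$ has analytic
solutions with uniform expansions in Airy functions as $h\to0$. We give
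a short, self-contained proof of their theorem. A Neumann series,
stopped after about $c/h$ terms, solves the equation up to an
exponentially small error. A second Neumann series removes this error
in a small square. The proof needs no Stokes lines, no canonical or
precanonical curves, and no matching of solutions.
\end{abstract}

\maketitle

\section{Introduction, preliminaries, and main results}

\subsection{The problem}
This paper concerns the behavior as $h\to0$, $h>0$, of analytic
solutions to
\begin{equation}\label{eq:main}
  (H\psi)(z):=\psi(z+h)+\psi(z-h)+v(z)\psi(z)=0,
\end{equation}
the potential $v$ being an analytic function of $z\in\C$. By a solution
in a convex domain we mean a function that satisfies~\eqref{eq:main}
whenever $z\pm h$ lie in this domain.

The complex WKB method for difference equations \cite{BF,FSh} describes
solutions away from the \emph{turning points}, where $v=\pm2$. A
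turning point is \emph{simple} if $v'\ne0$ there. Fedotov and Klopp
\cite{FK} obtained uniform asymptotic expansions of solutions in an
$h$-independent neighborhood of a simple turning point. Our aim is to
prove their theorem by elementary means.

We begin with the objects that enter the statement. We then formulate
the results, explain the idea of the proof, and discuss its sources.

\subsection{The complex momentum and the function $\zeta$}
Multiplying $\psi$ by $e^{i\pi z/h}$ changes the sign of $v$
in~\eqref{eq:main}. So, after a translation, we may suppose that the
turning point is $0$ and that
\[
  v(0)=-2,\qquad v'(0)\ne0 .
\]
The \emph{complex momentum} $p$ is given by $2\cos p+v=0$. Near zero,
$2-2\cos p$ is an invertible analytic function of $p^2$. Hence a branch
of $p$ vanishing at $0$ is the product of $\sqrt z$ and an analytic
function that is nonzero at $0$. It follows that each of the three
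branches of
\[
  \zeta(z)=\Big(\frac3{2i}\int_0^zp(s)\,ds\Big)^{2/3}
\]
is analytic near $0$ and has a simple zero there. We fix one of them.
Since $\zeta\zeta'^2=-p^2$,
\begin{equation}\label{eq:eikonal}
  2\cosh\big(\sqrt\zeta\,\zeta'\big)+v=0 .
\end{equation}
The function
\[
  g=\frac{\sinh(\sqrt\zeta\,\zeta')}{\sqrt\zeta}
\]
is analytic wherever $\zeta$ is, and $g(0)=\zeta'(0)\ne0$. Throughout,
$U=\{|z|<R\}$ is a disk in which $v$ and $\zeta$ are analytic and
$\zeta(z)/z$ and $g(z)$ have no zeros. The disk considered in \cite{FK}
has these properties.

\subsection{Airy functions}
An \emph{Airy function} is any solution to $w''(t)=t\,w(t)$. For such a
function, put
\[
  w_h(z)=w\big(h^{-2/3}\zeta(z)\big),\qquad
  w_h'(z)=w'\big(h^{-2/3}\zeta(z)\big),\qquad
  Y=\begin{pmatrix}h^{1/3}w_h\\ h^{2/3}w_h'\end{pmatrix}.
\]
In terms of the column $Y$, the Airy equation reads
\begin{equation}\label{eq:Y}
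  h\frac{dY}{dz}=NY,\qquad N=\zeta'J,\qquad
  J=\begin{pmatrix}0&1\\ \zeta&0\end{pmatrix}.
\end{equation}
The Airy functions used in \cite{FK} are
$w_j(t)=2\pi i\,\omega^j\Ai(\omega^jt)$, where $\omega=e^{2\pi i/3}$
and $j=0,1,2$.

\subsection{Notations}
For a row, a column or a matrix, $|\cdot|$ is the sum of the moduli of
the entries. In particular,
\[
  |Y|=h^{1/3}|w_h|+h^{2/3}|w_h'| .
\]
We write $D_\rho=\{|z|<\rho\}$ and $\|F\|_\rho=\sup_{D_\rho}|F|$.
Constants denoted by $C$ may change from line to line. They never
depend on $z$, $h$ or $w$.

\subsection{Solutions near a turning point}

\subsubsection{Asymptotic solutions}
Given an integer $L\ge0$ and functions $A_l$, $B_l$ analytic in $U$ and
independent of $h$, let
\begin{equation}\label{eq:W}
  W=h^{1/3}w_h\sum_{l=0}^Lh^lA_l+h^{2/3}w_h'\sum_{l=0}^Lh^lB_l .
\end{equation}

\begin{Th}\label{th:as}
There are functions $A_l$, $B_l$, $l\ge0$, analytic in $U$, with
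$A_0=1/\sqrt g$ and $B_0=0$, such that, for every $L\ge0$ and every
Airy function $w$,
\begin{equation}\label{eq:HW}
  |HW|\le Ch^{L+2}\,|Y|
\end{equation}
on each compact subset of $U$ for sufficiently small $h$.
\end{Th}

\subsubsection{Exact solutions}
The main theorem is

\begin{Th}\label{th:main}
There is a disk $U_0\subset U$, centered at $0$ and independent of $h$,
$L$ and $w$, with the following property. Let $L\ge0$, and let $A_l$,
$B_l$, $0\le l\le L$, be the coefficients from Theorem~\ref{th:as}, or
any other coefficients for which~\eqref{eq:HW} holds with $w=w_0$ and
$w=w_1$. Then, for sufficiently small $h$ and every Airy function $w$,
equation~\eqref{eq:main} has a solution $\psi$ analytic in $U_0$ and
such that
\begin{equation}\label{eq:psi}
  |\psi-W|\le C\big(h^{L+1+\frac13}|w_h|+h^{L+1+\frac23}|w_h'|\big)
  \quad\text{in }U_0 .
\end{equation}
\end{Th}

For $w=w_0,w_1,w_2$, these statements give Theorems 1.3 and 1.4 of
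\cite{FK} (we follow the numbering of the arXiv version).
Theorem~\ref{th:as} is proved in section~\ref{s:as}, and
Theorem~\ref{th:main} in sections~\ref{s:main} and~\ref{s:props}.

Here is the idea. The weight $|Y|$ varies exponentially in $1/h$. To
remove an error of size $h^{L+2}|Y|$ directly, one must invert $H$ in
this weight while losing only a power of $h$. This is what brings the
geometry of the WKB method into the problem. Instead, we first make the
error as small as $e^{-c/h}|Y|$. This step involves only the
coefficients in front of $w_h$ and $w_h'$, so no weight is present.
Then we pass to a neighborhood of size $\varepsilon$. There, $|Y|$ is
constant up to a factor $e^{C\varepsilon/h}$, and $H$ has an elementary
right inverse of norm at most $Ce^{2\pi\varepsilon/h}$. For a small
fixed $\varepsilon$, the factor $e^{-c/h}$ absorbs both losses.

\subsection{Related results}
In \cite{FK}, asymptotic solutions are obtained from contour integrals
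by the method of steepest descent. Two of them are used to build a
parametrix for $H$. Its error, a singular integral operator, is
estimated along precanonical curves. Two domains bounded by such curves
are then constructed, and the solutions on them are matched by means of
Wronskians. We know of no other proof of the theorem. For turning
points of recurrences in an integer variable, see \cite{GBV,WW} and the
recent paper \cite{FBL}.

The ideas combined below have the following sources. Treating the
coefficients in front of $w_h$ and $w_h'$ as the unknowns is classical
for differential equations, see \cite{O,Wa}. Wang and Wong \cite{WW}
use the Airy equation to express a shifted Airy function through
unshifted ones; section~\ref{s:amp} is a matrix form of this device.

Passing from a formal solution to an exponentially accurate one, and
then to an exact one in a smaller neighborhood, is a known scheme in
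the Gevrey theory of singular perturbations, see Canalis-Durand, Ramis,
Sch\"afke and Sibuya \cite{CRSS}. El-Rabih and Sch\"afke \cite{ES}
applied it to overstable solutions of difference equations with a small
step and an additional parameter. In method, theirs is the closest work
to ours. In place of Gevrey estimates, we make about $c/h$ iterations
on disks that shrink by $O(h)$ each time, as Neishtadt \cite{Ne} did in
averaging theory.

Finally, solving difference equations by contour integrals with
trigonometric kernels is classical, see N\"orlund \cite{No}. For a
small step and bounded domains, right inverses of this kind were
studied by Fruchard and Sch\"afke \cite{FS}.

Our contribution is to fit these ideas to equation~\eqref{eq:main}. No
theorem on difference equations or turning points is assumed. The only
asymptotic formula we quote is~\eqref{eq:Ai}, and it serves only to
cover coefficients other than those constructed here.

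\section{The equation for the amplitudes}\label{s:amp}

Let $S_\pm(s)$, $0\le s\le1$, be the matrix solutions to
\begin{equation}\label{eq:S}
  \frac{dS_\pm}{ds}=\pm N(z\pm sh)\,S_\pm,\qquad S_\pm(0)=I,
\end{equation}
and put $T_\pm(z,h)=S_\pm(1)$. The coefficients of this linear equation
depend analytically on $z$ and $h$, also at $h=0$. Thus $T_\pm$ are
analytic in $\{(z,h)\in\C^2:|z|+|h|<R\}$.

For $h>0$, by~\eqref{eq:Y}, the columns $s\mapsto Y(z\pm sh)$ satisfy
the differential equations in~\eqref{eq:S}. Hence
$Y(z\pm h)=T_\pm(z,h)Y(z)$. So, for any row of functions $X=(A,B)$, we
have the exact identity
\begin{equation}\label{eq:exact}
  H(XY)=(\cH X)\,Y,
\end{equation}
where
\begin{equation}\label{eq:cH}
  (\cH X)(z)=X(z+h)\,T_+(z,h)+X(z-h)\,T_-(z,h)+v(z)X(z).
\end{equation}
The operator $\cH$ does not depend on $w$. If $X$ is a fixed row
analytic in $D_\rho\subset U$, the right-hand side of~\eqref{eq:cH} is
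analytic in $(z,h)$ for $|z|+|h|<\rho$. We write its Taylor series in
$h$ as
\[
  \cH X=\sum_{j\ge0}h^j\,\cH_jX .
\]
All the rows $\cH_jX$ are analytic in $D_\rho$.

\section{Asymptotic solutions: the proof of Theorem~\ref{th:as}}
\label{s:as}

\subsection{The proof up to a proposition}
We need only the first two Taylor coefficients.

\begin{Pro}\label{pro:H1}
One has $\cH_0=0$ and
\begin{equation}\label{eq:H1}
  \cH_1(A,B)=\big(2\zeta gB'+(\zeta g)'B,\ \ 2gA'+g'A\big).
\end{equation}
\end{Pro}

Let us invert $\cH_1$. Write $\zeta g=zm^2$, where $m$ is analytic and
has no zeros in $U$. The two components in~\eqref{eq:H1} are then
\[
  m\Big(2z\frac d{dz}+1\Big)(mB)\qquad\text{and}\qquad
  2\sqrt g\,\frac d{dz}\big(\sqrt g\,A\big).
\]
For a row $F=(a,b)$ analytic in $D_\rho\subset U$, define
\begin{equation}\label{eq:G}
  (GF)(z)=\left(
  \frac z{\sqrt{g(z)}}\int_0^1\frac{b(t^2z)}{\sqrt{g(t^2z)}}\,t\,dt,\quad
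  \frac1{m(z)}\int_0^1\frac{a(t^2z)}{m(t^2z)}\,dt\right).
\end{equation}
This row is analytic in $D_\rho$. Expanding $b/\sqrt g$ and $a/m$ in
power series and integrating term by term, we see that
\begin{equation}\label{eq:HG}
  \cH_1GF=F .
\end{equation}

Now define rows $X_l=(A_l,B_l)$, analytic in $U$, by
\[
  X_0=(1/\sqrt g,\,0),\qquad
  X_l=-G\sum_{j=2}^{l+1}\cH_jX_{l+1-j},\quad l\ge1,
\]
and put $X^{(L)}=\sum_{l=0}^Lh^lX_l$. For $0\le l\le L$, the
coefficient of $h^{l+1}$ in $\cH X^{(L)}$ equals
$\sum_{j=1}^{l+1}\cH_jX_{l+1-j}$. It vanishes by~\eqref{eq:H1} if
$l=0$, and by~\eqref{eq:HG} if $l\ge1$. As $\cH X^{(L)}$ is analytic
in $(z,h)$, we get
\begin{equation}\label{eq:HX}
  \cH X^{(L)}=O(h^{L+2})\quad\text{locally uniformly in }U .
\end{equation}
Since $W=X^{(L)}Y$, Theorem~\ref{th:as} follows from~\eqref{eq:exact}.
\qed

\subsection{The proof of Proposition~\ref{pro:H1}}
The matrix $N^2=\zeta\zeta'^2I$ is scalar. Therefore $\cosh(sN)$ is a
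scalar matrix and $\sinh(sN)$ is a scalar multiple of $N$. In
particular, by~\eqref{eq:eikonal} and the definition of $g$,
\[
  2\cosh N=-vI,\qquad \sinh N=gJ .
\]
For $h=0$ one has $S_\pm(s)=e^{\pm sN}$, whence
$\cH_0X=X(2\cosh N+vI)=0$.

Differentiating~\eqref{eq:S} in $h$ at $h=0$ and using variation of
constants, we find
\[
  \partial_h(T_++T_-)\big|_{h=0}=\int_0^1s\,\Phi(s)\,ds,\qquad
  \Phi(s)=\sum_\pm e^{\pm(1-s)N}N'e^{\pm sN}.
\]
We have
\[
  \Phi(s)=2\cosh((1-s)N)\,N'\cosh(sN)+2\sinh((1-s)N)\,N'\sinh(sN).
\]
The form of $\cosh(sN)$ and $\sinh(sN)$ shows that $\Phi(1-s)=\Phi(s)$.
Combining this with the formula
$(e^{\pm N})'=\pm\int_0^1e^{\pm(1-s)N}N'e^{\pm sN}ds$, we obtain
\[
  \int_0^1s\,\Phi(s)\,ds=\frac12\int_0^1\Phi(s)\,ds=(\sinh N)'=(gJ)' .
\]
Thus $\cH_1X=X'(e^N-e^{-N})+X(gJ)'=2X'gJ+X(gJ)'$, which
is~\eqref{eq:H1}. \qed

\subsection{Other choices of the coefficients}
The next lemma shows that~\eqref{eq:HX} holds for all the coefficients
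allowed in Theorem~\ref{th:main}, and so for those of \cite{FK}.

\begin{Le}\label{le:any}
Let the rows $X_l=(A_l,B_l)$, $0\le l\le L$, be analytic in $U$.
If~\eqref{eq:HW} holds for $w=w_0$ and $w=w_1$, then
$X^{(L)}=\sum_{l=0}^Lh^lX_l$ satisfies~\eqref{eq:HX}.
\end{Le}

\begin{proof}
Suppose that the first nonzero term in the Taylor series of
$\cH X^{(L)}$ in $h$ is $h^k(a,b)$ with $k\le L+1$. Fix $z\in U$ with
$\zeta(z)>0$. By \cite[Ch.~11, \S1],
\begin{equation}\label{eq:Ai}
  \Ai'(t)/\Ai(t)\sim-t^{1/2}\quad\text{as }t\to\infty,\quad
  |\arg t|\le2\pi/3 .
\end{equation}
So, as $h\to0$, the ratio of the second entry of $Y(z)$ to the first
tends to $-\sqrt{\zeta(z)}$ for $w=w_0$, and to $\sqrt{\zeta(z)}$ for
$w=w_1$. Now~\eqref{eq:exact} and~\eqref{eq:HW} give
$a(z)\mp\sqrt{\zeta(z)}\,b(z)=0$. Hence the analytic functions $a$ and
$b$ vanish on an arc, and thus identically. This is a contradiction.
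\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Two propositions}
From now on, $r=R/4$. The first proposition solves the equation
$\cH Z=F$ approximately, with a good bound.

\begin{Pro}\label{pro:approx}
There are $c,C>0$ such that, for $0<h\le c$ and any row $F$ bounded
and analytic in $D_{3r}$, there is a row $Z$ analytic in $D_{2r}$ with
\[
  \|Z\|_{2r}\le Ch^{-1}\|F\|_{3r},\qquad
  \|\cH Z-F\|_r\le Ce^{-c/h}\|F\|_{3r}.
\]
\end{Pro}

The second one solves the equation $Hu=f$ exactly, with a rough bound,
in the square
\[
  Q_\varepsilon=\{z\in\C:\ |\re z|+|\im z|<\varepsilon\}.
\]

\begin{Pro}\label{pro:exact}
There are $\varepsilon_0\in(0,r]$ and $C>0$ such that, for
$0<\varepsilon\le\varepsilon_0$, $h>0$ and any $f$ bounded and analytic
in $Q_\varepsilon$, the equation $Hu=f$ has an analytic solution in
$Q_\varepsilon$ with
\[
  \sup_{Q_\varepsilon}|u|\le Ce^{2\pi\varepsilon/h}\sup_{Q_\varepsilon}|f| .
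\]
\end{Pro}

Both are proved in section~\ref{s:props}.

\subsection{The solution $\psi$}
Put
\[
  \beta=\|N\|_r,\qquad
  \varepsilon=\min\Big\{\varepsilon_0,\ \frac c{2\pi+2\beta}\Big\},\qquad
  Q=Q_\varepsilon .
\]
These objects do not depend on $h$, $L$ or $w$. The square
$Q\subset D_r$ is convex and has diameter $2\varepsilon$. So Gronwall's
inequality, applied to~\eqref{eq:Y} along segments, gives
\begin{equation}\label{eq:gronwall}
  \sup_Q|Y|\le e^{2\beta\varepsilon/h}\,|Y(z)|\quad
  \text{for every }z\in Q .
\end{equation}

Let $h$ be small, and let $F=\cH X^{(L)}$. By~\eqref{eq:HX} (see also
Lemma~\ref{le:any}), $\|F\|_{3r}\le Ch^{L+2}$. Take the row $Z$ given
by Proposition~\ref{pro:approx}. Then
\begin{equation}\label{eq:ZY}
  |ZY|\le Ch^{L+1}|Y|\quad\text{in }Q .
\end{equation}
By~\eqref{eq:exact}, the function $f=H(W-ZY)$ equals $(F-\cH Z)Y$ in
$D_r$. Hence
\[
  \sup_Q|f|\le Ch^{L+2}e^{-c/h}\sup_Q|Y| .
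\]
Let $u$ be the solution to $Hu=f$ given by
Proposition~\ref{pro:exact}. By~\eqref{eq:gronwall} and the choice of
$\varepsilon$, for every $z\in Q$,
\begin{equation}\label{eq:u}
  |u(z)|\le Ch^{L+2}e^{(2\pi\varepsilon+2\beta\varepsilon-c)/h}\,|Y(z)|
  \le Ch^{L+2}|Y(z)| .
\end{equation}
The function
\[
  \psi=W-ZY-u
\]
is analytic in $Q$ and satisfies $H\psi=f-f=0$.
Estimates~\eqref{eq:ZY} and~\eqref{eq:u} yield~\eqref{eq:psi} in $Q$.
This proves Theorem~\ref{th:main} with
$U_0=D_{\varepsilon/2}\subset Q$. \qed

\section{Proof of the two propositions}\label{s:props}

\subsection{Proof of Proposition~\ref{pro:approx}}
Put $E=\cH-h\cH_1$ and $P=-h^{-1}GE$. The constants in this proof
depend only on $v$, $\zeta$ and $R$.

\smallskip\noindent{\bf 1.}
Let $2r\le\rho\le3r$, and let $X$ be a row bounded and analytic in
$D_\rho$. We claim that
\begin{equation}\label{eq:E}
  |(EX)(z)|\le\frac{Ch^2}{(\rho-|z|)^2}\,\|X\|_\rho,\qquad |z|<\rho-h .
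\end{equation}
Keep $X$ and $z$ fixed, and let $\varphi(\eta)$ be the right-hand side
of~\eqref{eq:cH} with $h$ replaced by a complex variable $\eta$. In the
disk $|\eta|<\rho-|z|$, the function $\varphi$ is analytic and bounded
by $C\|X\|_\rho$, because $T_\pm$ and $v$ are bounded for
$|z|+|\eta|\le3r$. By Cauchy's inequality, $\eta\varphi'(0)$ obeys the
same bound. Since $\cH_0=0$, the difference
$\varphi(\eta)-\eta\varphi'(0)$ vanishes to second order at $\eta=0$.
Its value at $\eta=h$ is $(EX)(z)$. So~\eqref{eq:E} follows from the
Schwarz lemma.

\smallskip\noindent{\bf 2.}
The integration in $G$ recovers one of the two powers of $\rho-|z|$
lost in~\eqref{eq:E}. Indeed, by~\eqref{eq:G}, for any row $F$ analytic
in a disk $D_{\rho'}\subset D_{3r}$,
\begin{equation}\label{eq:Gest}
  |(GF)(z)|\le C\int_0^1|F(t^2z)|\,dt,\qquad z\in D_{\rho'} .
\end{equation}
As $t^2\le t$, for $|z|<\rho-h$ we get
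\[
  |(PX)(z)|\le Ch\|X\|_\rho\int_0^1\frac{dt}{(\rho-t|z|)^2}
  =\frac{Ch\,\|X\|_\rho}{\rho\,(\rho-|z|)} .
\]
Thus there is a constant $M\ge1$ such that
\begin{equation}\label{eq:P}
  \|PX\|_{\rho-\delta}\le\frac{Mh}\delta\,\|X\|_\rho
  \qquad\text{for }\ 2r\le\rho\le3r,\quad h\le\delta\le r .
\end{equation}

\smallskip\noindent{\bf 3.}
Let $c=r/(eM)$. For $0<h\le c$, take $\delta=eMh$ and
$n=\lfloor c/h\rfloor$. Then $h<\delta\le r$ and $n\delta\le r$. Define
\[
  Z_0=h^{-1}GF,\qquad Z_{k+1}=PZ_k,\qquad Z=\sum_{k=0}^nZ_k .
\]
By~\eqref{eq:Gest}, \eqref{eq:P} and induction, for $0\le k\le n$ the
row $Z_k$ is analytic in $D_{3r-k\delta}\supset D_{2r}$, and
\[
  \|Z_k\|_{3r-k\delta}\le e^{-k}\|Z_0\|_{3r}\le Ce^{-k}h^{-1}\|F\|_{3r}.
\]
Summation over $k$ gives the required bound for $Z$.

By~\eqref{eq:HG}, $h\cH_1Z_0=F$ and $h\cH_1Z_{k+1}=-EZ_k$. So, in
$D_r$, the sum $\cH Z=\sum_{k=0}^n(h\cH_1Z_k+EZ_k)$ telescopes to
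$F+EZ_n$. Finally, \eqref{eq:E} with $\rho=2r$ gives
\[
  \|\cH Z-F\|_r=\|EZ_n\|_r\le Ch^2\|Z_n\|_{2r}\le Ce^{-c/h}\|F\|_{3r}.
\]
The proposition is proved. \qed

\subsection{Proof of Proposition~\ref{pro:exact}}
Let $Q=Q_\varepsilon$. We work in the Banach space of bounded analytic
functions on $Q$ with the supremum norm $\|\cdot\|$. For $z\in Q$, let
$\Gamma_z$ be the path made of the segments $[-i\varepsilon,z]$ and
$[z,i\varepsilon]$, oriented upwards. Set
\[
  (Kf)(z)=\frac1{2ih}\int_{\Gamma_z}\frac{f(s)\,ds}{\cos(\pi(s-z)/h)} .
\]
These paths touch $\partial Q$ only at their common ends
$\pm i\varepsilon$. As $f$ is bounded, Cauchy's theorem and the residue
theorem apply to them.

\smallskip\noindent{\bf 1.}
\emph{The operator $K$ is bounded uniformly in $h$ and $\varepsilon$.}
Both segments of $\Gamma_z$ lie in $z+\Sigma$, where
$\Sigma=\{t\in\C:|\re t|\le|\im t|\}$. In $\Sigma$, the function
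$\cos\pi t$ has no zeros, and
$|\cos\pi t|\ge\sinh(\pi|\im t|)\ge\sinh(\pi|t|/\sqrt2)$. Therefore
$|\cos\pi t|^{-1}\le\kappa e^{-|t|}$ in $\Sigma$ with an absolute
constant $\kappa$, and
\[
  |(Kf)(z)|\le\frac{\|f\|}{2h}\cdot2\int_0^\infty\kappa e^{-\tau/h}\,d\tau
  =\kappa\|f\| .
\]
To see that $Kf$ is analytic, fix $z_1\in Q$, and let $z\in Q$,
$|z-z_1|<h/4$. The distance from $\Z+\frac12$ to $\Sigma$ is
$1/\sqrt8>1/4$. Hence no path $\Gamma_{z'}$ with $z'\in[z_1,z]$ meets
the poles $s\in z+h(\Z+\frac12)$. We can thus replace $\Gamma_z$ by the
fixed path $\Gamma_{z_1}$, and the resulting integral is analytic in
$z$.

\smallskip\noindent{\bf 2.}
\emph{A difference identity.} If $z\pm h/2\in Q$, then
\[
  (Kf)\Big(z+\frac h2\Big)+(Kf)\Big(z-\frac h2\Big)
  =\frac1{2ih}\bigg(\int_{\Gamma_{z+h/2}}-\int_{\Gamma_{z-h/2}}\bigg)
  \frac{f(s)\,ds}{\sin(\pi(s-z)/h)}=f(z),
\]
since $s=z$ is the only pole between the two paths. Using this twice,
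we see that $\phi=K^2\chi$ satisfies
\begin{equation}\label{eq:K2}
  \phi(z+h)+2\phi(z)+\phi(z-h)=\chi(z),\qquad z\pm h\in Q,
\end{equation}
for any $\chi$ bounded and analytic in $Q$.

\smallskip\noindent{\bf 3.}
\emph{The solution.} We look for $u$ in the form
$u=-e^{i\pi z/h}K^2\chi$. By~\eqref{eq:K2},
\[
  Hu=e^{i\pi z/h}\big(\chi-(v+2)K^2\chi\big).
\]
Since $v(0)=-2$, we can choose $\varepsilon_0\in(0,r]$ so that
$\kappa^2|v+2|\le1/2$ in $Q_{\varepsilon_0}$. Then, for
$\varepsilon\le\varepsilon_0$, the operator $(v+2)K^2$ has norm at most
$1/2$. The Neumann series gives a solution to
\[
  \chi-(v+2)K^2\chi=e^{-i\pi z/h}f
\]
with $\|\chi\|\le2e^{\pi\varepsilon/h}\|f\|$. For this $\chi$ we have
$Hu=f$ and $\|u\|\le2\kappa^2e^{2\pi\varepsilon/h}\|f\|$. \qed

\end{document}
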